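\documentclass[aps,prl,tightenlines,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Fb}{\overline{\rm F}}
\newcommand{\Wb}{\overline{\rm W}}
\newcommand{\wb}{\overline{w}}
\newcommand{\ok}{{\rm ok}}
\newcommand{\fail}{{\rm fail}}

\begin{document}

\title{When can quantum theory consistently describe the use of itself? An exact criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agents who apply quantum theory to one another can reach contradictory conclusions. We give a necessary and sufficient condition for a pattern of such inferences to be consistent in every protocol, including predictions by agents whose memories are erased. It yields a simple rule to which no further prediction can be added: an erased agent may be trusted until the next erasure. The previously proposed rule of equal-time trust is shown to fail, in one protocol in every round.
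\end{abstract}

\maketitle

We begin by recalling the Gedankenexperiment of Frauchiger and Renner \cite{FR}. Agent $\Fb$ reads a quantum coin, records $r\in\{{\rm h},{\rm t}\}$, and prepares a spin accordingly. Agent F measures the spin and records $z\in\{-,+\}$. The two labs are then in the state
\begin{equation}
\tfrac{1}{\sqrt3}\left(|{\rm h},-\rangle+|{\rm t},-\rangle+|{\rm t},+\rangle\right).\label{hardy}
\end{equation}
Next $\Wb$ measures the first lab and records $\wb=\ok$ or $\fail$, corresponding to $(|{\rm h}\rangle\mp|{\rm t}\rangle)/\sqrt2$. Finally W measures the second lab and records $w=\ok$ or $\fail$, corresponding to $(|-\rangle\mp|+\rangle)/\sqrt2$. The agents use three assumptions: an outcome of Born probability one is certain (Q), the certainty of another agent may be adopted (C), and a measurement has a single outcome (S). They obtain the chain
\begin{equation}
\wb=\ok\ \Rightarrow\ z=+\ \Rightarrow\ r={\rm t}\ \Rightarrow\ w=\fail,\label{chain}
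\end{equation}
although $\wb=w=\ok$ has probability $1/12$.

Several repairs have been proposed. Chen and Zhang \cite{CZ} allow an agent to adopt only what another agent is certain of at the same time, and they examine this rule in the experiment above. Renes \cite{Renes} requires the records in an argument to commute with the later operations it involves. Polychronakos \cite{Poly} discards the predictions of an agent who is measured coherently before the predicted event. Vilasini and Woods \cite{VW} obtain consistency in all protocols by labelling predictions with their Heisenberg cuts. Mordarski and Akhalwaya \cite{MA} allow an import when the proposition is certain in the recipient's own state, and prove consistency within that state. On the negative side, paradoxes have been tied to logical contextuality \cite{NV,WWYS} and freed from post-selection \cite{WBPW}. A repair should also leave as much reasoning as possible intact \cite{dRR}. To our knowledge, it has not been determined exactly which patterns of inferences can be combined.

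In this work we determine them. The answer is a condition on a graph, and it makes no reference to the state or the measurements. When it holds, all the agents' conclusions are true in a single probability space, at any depth of nesting. When it fails, some protocol produces a contradiction with probability as close to one as desired.

Let us first see why equal times are not enough. Consider a moment after F's measurement and before $\Wb$'s. If $z=-$, then F assigns the state $(|{\rm h}\rangle+|{\rm t}\rangle)/\sqrt2$ to the other lab and is certain that $\wb=\fail$. If $z=+$, she is certain that $\Fb$ is at that moment certain that $w=\fail$, and she may adopt this. In either case F is certain that $(\wb,w)\neq(\ok,\ok)$. Agent W can see this at the same moment and adopt it in turn. Every transfer obeys the rule of Ref.~\cite{CZ}, yet the conclusion is false with probability $1/12$. What must be controlled is the set of predictions being combined.

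Now we set up the general problem. A \emph{protocol} is a unitary evolution of a finite-dimensional system, containing all the agents, from a known unit vector $\Psi$. Mixed states are included by purification. The agents reason about finitely many \emph{records}, each kept in its own memory. Record $v$ is created at time $c_v$ and erased at time $e_v>c_v$, where $e_v=\infty$ is allowed. During its lifetime $[c_v,e_v]$, the Heisenberg projectors $P^v_a$ for ``memory $v$ shows $a$'' are constant. Nothing is assumed about the memory afterwards. The finite times are taken to be distinct, and a measurement on a lab erases the old records before it creates the new one.

Two records \emph{coexist} if their lifetimes overlap, and their projectors then commute. A set $C$ is coexisting if its members coexist pairwise. For such a set we write $P^C_x=\prod_{v\in C}P^v_{x_v}$, and we call $\|P^C_x\Psi\|^2$ its Born distribution. A \emph{link} $u\to v$ is a permission to use (Q) from a record $u$ to a record $v$ that does not coexist with it. The record $v$ may be later or earlier than $u$, and their projectors need not commute. The agents may use two kinds of statements.

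(Q1) If $C$ is coexisting and $P^C_x\Psi=0$, then $C$ does not take the values $x$.

(Q2) If $u\to v$ is a link and $P^v_bP^u_a\Psi=0$, then $x_u=a$ implies $x_v\neq b$.

Statement (Q2) is what (Q) tells an agent who has seen $a$ and assigns a state proportional to $P^u_a\Psi$. The first two steps of Eq.~(\ref{chain}) are of type (Q1), and the last uses the link $r\to w$.

A \emph{pattern} is a choice of lifetimes and links. A \emph{history} is an assignment of values to all records that obeys (Q1) and (Q2). Suppose that an outcome of a coexisting set has positive Born probability but extends to no history. Agents who pool their statements by (C) and classical logic then rule out something that happens. We call the total Born probability of these outcomes the \emph{probability of contradiction} for that set. A pattern is \emph{consistent} if this probability vanishes for every coexisting set in every protocol with the given lifetimes.

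Let $H$ be the undirected graph whose vertices are the records, two of them being adjacent if they coexist or are linked. A graph is chordal if every cycle with at least four vertices has a chord. For a set $B$ of values we put $P^v_B=\sum_{b\in B}P^v_b$.

\medskip
\textbf{Theorem 1.} \emph{A pattern is consistent if and only if}

(a) \emph{$H$ is chordal, and}

(b) \emph{for every link $u\to v$, the record $v$ and the common neighbours of $u$ and $v$ form a coexisting set.}

\emph{If both conditions hold, every protocol has a probability distribution $\pi$ on its histories whose marginal on each coexisting set is the Born distribution, and which satisfies}
\begin{equation}
\pi(x_u=a,\ x_v\in B)\le 2\,\|P^v_B\Psi\|\,\|P^v_BP^u_a\Psi\|\label{robust}
\end{equation}
\emph{for every link $u\to v$ and all $a,B$. If either fails, then for every $k\ge1$ some protocol has a probability of contradiction of at least $1-(11/12)^k$.}
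\medskip

Equation (\ref{robust}) also covers predictions that are only nearly certain. If the agent who saw $a$ assigns probability $\varepsilon$ to $B$, then the event that she sees $a$ and $B$ occurs has $\pi$-probability at most $2\sqrt\varepsilon$, in any dimension.

Let us apply the theorem to Ref.~\cite{FR}. The coexisting pairs form the path $r,z,\wb,w$. Links between $r$ and $\wb$ and between $z$ and $w$, in both directions, satisfy (a) and (b). Table~\ref{tab} shows a corresponding $\pi$. A link between $r$ and $w$ is inconsistent whatever other links are present, by Step 3.1 below. Thus only the last step of Eq.~(\ref{chain}) has to go. The inference from $\wb=\ok$ to $r={\rm t}$, which Ref.~\cite{CZ} rejects, can be kept. Moreover, if $z$ is left out of the reasoning, the link $r\to w$ becomes consistent. The erasure of $\Fb$'s record is therefore harmless by itself. The trouble is that a second record used in the argument is erased before her prediction falls due.

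\begin{table}[tb]
\centering
\caption{A distribution of histories for the experiment of Ref.~\cite{FR}. Its marginals on $(r,z)$, $(z,\wb)$ and $(\wb,w)$ are the Born distributions.}\label{tab}
\renewcommand\arraystretch{1.15}
\begin{tabular}{ccc@{\qquad}cc}
\hline\hline
$r$ & $z$ & $\wb$ & $w=\ok$ & $w=\fail$\\
\hline
h & $-$ & fail & $1/24$ & $7/24$\\
t & $-$ & fail & $1/24$ & $7/24$\\
t & $+$ & fail & $0$ & $1/6$\\
t & $+$ & ok & $1/12$ & $1/12$\\
\hline\hline
\end{tabular}
\end{table}

This observation leads to a rule for arbitrary protocols.

\medskip
\textbf{Assumption (C$^*$)}

An application of (Q) is \emph{admissible} if it involves only coexisting records, or if it predicts $v$ from $u$, where $u$ is the last record erased before $v$ is created. Let A and A$'$ be any agents. From

Statement $A^{\rm(i)}$: ``I am certain that A$'$ was, is or will be certain that $x=\xi$, on grounds that involve only admissible applications of (Q),''

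\noindent agent A may pass to

Statement $A^{\rm(ii)}$: ``I am certain that $x=\xi$.''

\noindent An agent's own applications of (Q) are subject to the same restriction.

\medskip
\textbf{Theorem 2.} \emph{For any lifetimes, the pattern defined by} (C$^*$) \emph{is consistent. It becomes inconsistent if a link is added between any two non-coexisting records that it leaves unlinked.}

\medskip
\textbf{Theorem 3.} \emph{There is a protocol with two predicting friends, a referee, and a single measurement on their lab, in which} (Q), (S), \emph{classical logic and the equal-time rule of Ref.}~\cite{CZ} \emph{give a contradiction in every round. The predictions of either friend alone are consistent.}
\medskip

We prove Theorem 1 in Steps 1--3, Theorem 2 in Step 4, and Theorem 3 in Step 5.

\underline{Step 1}: We first couple two incompatible measurements. Let $\{E_a\}$ and $\{F_b\}$ be projective measurements and let $\varphi$ be any vector. Put $m_{ab}={\rm Re}\langle\varphi|F_bE_a|\varphi\rangle$, the Margenau--Hill quasiprobability \cite{MH}. We claim that there are numbers $\mu_{ab}$ with
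\begin{gather}
\sum_b\mu_{ab}=\|E_a\varphi\|^2,\qquad\sum_a\mu_{ab}=\|F_b\varphi\|^2,\notag\\
0\le\mu_{ab}\le2\max(m_{ab},0).\label{couple}
\end{gather}

Form a network with an edge of capacity $\|E_a\varphi\|^2$ from a source to each $a$, an edge of capacity $2\max(m_{ab},0)$ from each $a$ to each $b$, and an edge of capacity $\|F_b\varphi\|^2$ from each $b$ to a sink. Given a cut, let $E$ be the sum of the $E_a$ on the source side and $F$ the sum of the $F_b$ on the sink side. The capacity of the cut is at least
\begin{align}
&\langle\varphi|(1-E)+(1-F)+EF+FE|\varphi\rangle\notag\\
&\qquad=\|\varphi\|^2+\|(1-E-F)\varphi\|^2\ \ge\ \|\varphi\|^2 .
\end{align}
The maximal flow equals the minimal cut capacity \cite{FF}, so there is a flow of value $\|\varphi\|^2$. It saturates every source edge and every sink edge. Its values on the middle edges are the required $\mu_{ab}$.

\underline{Step 2.1}: Assume (a) and (b). For each maximal clique $K$ of $H$ we construct a distribution $\pi_K$. If $K$ contains no link, it is coexisting, and we take its Born distribution.

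Otherwise choose a link $u\to v$ in $K$. By (b), $K\setminus\{u\}$ is coexisting. Split this set into the set $N$ of records that coexist with $u$ and the remaining set $T$. For each value $n$ of $N$, apply Step 1 to the vector $\varphi=P^N_n\Psi$ and the measurements $P^u$ and $P^T$. Since $P^N_n$ commutes with both, we get
\begin{equation}
0\le\pi_K(a,n,s)\le2\left|\langle\Psi|P^N_nP^T_sP^u_a|\Psi\rangle\right|,\label{local}
\end{equation}
and $\pi_K$ has the Born marginals on $\{u\}\cup N$ and on $N\cup T$. Every coexisting subset of $K$ lies in one of these two sets, so it also has its Born marginal.

Every link in $K$ joins $u$ to some $t\in T$. Suppose its direction is $u\to t$, and write $R_y=P^N_nP^T_s$ for $y=(n,s)$. The right side of Eq.~(\ref{local}) is at most $2\|R_y\Psi\|\,\|R_yP^u_a\Psi\|$. The projectors $R_y$ with $y_t\in B$ are mutually orthogonal and sum to $P^t_B$. Summing over them and using the Cauchy--Schwarz inequality gives Eq.~(\ref{robust}) for $\pi_K$.

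Suppose the direction is $t\to u$. Then (b) shows that $K\setminus\{t\}$ is coexisting, so $T=\{t\}$. Complex conjugation exchanges the roles of $u$ and $t$ in Eq.~(\ref{local}), and the same estimate applies.

\underline{Step 2.2}: We now join the cliques. By (b), the two ends of a link together with all their common neighbours form a clique. This clique contains every clique that contains the link. Hence each link lies in exactly one maximal clique. The intersection of two distinct maximal cliques is therefore coexisting, and both distributions have the Born marginal on it.

The maximal cliques of a chordal graph can be ordered so that each set $S_j=K_j\cap(K_1\cup\dots\cup K_{j-1})$, $j\ge2$, is contained in a single earlier clique \cite{Lauritzen}. Define
\begin{equation}
\pi(x)=\pi_{K_1}(x_{K_1})\prod_{j\ge2}\frac{\pi_{K_j}(x_{K_j})}{\|P^{S_j}_x\Psi\|^2},
\end{equation}
with $0/0=0$ and $P^\emptyset_x=1$. Each factor is a conditional distribution of the new records given $S_j$, and the preceding factors already give $S_j$ its Born marginal. By induction, $\pi$ is a probability distribution with marginal $\pi_{K_j}$ on every $K_j$.

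Every coexisting set and every link lies in a maximal clique. So $\pi$ has all the Born marginals and obeys Eq.~(\ref{robust}). The marginals imply (Q1) on its support, and Eq.~(\ref{robust}) with $B=\{b\}$ implies (Q2). Thus $\pi$ is supported on histories, and every outcome of positive Born probability extends to one. The pattern is consistent.

This also justifies nested reasoning. Within the support of $\pi$, say that an agent is certain of a statement in history $x$ if it holds in every history that agrees with $x$ on her record. She is then certain of (Q1) and (Q2) and of their logical consequences. Whatever anyone is certain of in $x$ is true in $x$. Hence (S) holds, and so does (C), for any times and any number of intermediaries.

\underline{Step 3}: For the converse we need a supply of protocols. Take a system in a state $\psi$, and assign to each record $v$ a projective measurement $\{\Pi^v_a\}$ on it, such that the measurements of coexisting records commute. Any such assignment can be realized by measuring and undoing, as in Ref.~\cite{WWYS}. At time $c_v$ apply $U_v=\sum_a\Pi^v_a\otimes X_v^a$, where $X_v$ cyclically shifts a memory that starts in $|0\rangle$. At time $e_v$ apply $U_v^\dagger$.

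The unitaries of coexisting records commute. By induction, the evolution up to any time is the product of the $U_v$ of the records then alive. So $P^v_a=U_v^\dagger(|a\rangle\langle a|_v)U_v$ throughout the lifetime of $v$. This operator preserves the subspace in which all memories show $0$, and acts there as $\Pi^v_a$. We may therefore compute (Q1) and (Q2) from $\psi$ and the $\Pi^v_a$.

Below, records outside the cycle under discussion get the trivial measurement. When two adjacent records have commuting measurements, their edge excludes the same pairs of values whether it is a coexistence or a link in either direction. In particular, adjacent records with the same measurement have the same value in every history.

\underline{Step 3.1}: The first obstruction is a cycle $v_1,\dots,v_n$ in $H$, with $n\ge4$, in which $v_n$ coexists with $v_1$ and no two non-consecutive records coexist.

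Take two qubits in Hardy's state (\ref{hardy}) \cite{Hardy}. Let $v_1,v_2,v_3$ measure in the bases of $\wb,z,r$ respectively, and let $v_4,\dots,v_n$ all measure in the basis of $w$. The only non-commuting pairs are $(v_1,v_3)$ and $(v_2,v_j)$ with $j\ge4$. They are not consecutive, so the assignment is allowed. By Eq.~(\ref{chain}), every history with $x_{v_1}=\ok$ has $x_{v_n}=\fail$. The outcome $x_{v_1}=x_{v_n}=\ok$ has probability $1/12$ and extends to no history.

\underline{Step 3.2}: The second obstruction is a cycle $v,y_1,\dots,y_m$ in $H$, with $m\ge2$, in which $y_1\to v$ is a link and $v$ coexists with none of the $y_j$.

Take a qutrit with basis $|1\rangle,|2\rangle,|3\rangle$. Let $y_1,\dots,y_{m-1}$ test a projector $Y$, let $y_m$ test a projector $Y'$ that commutes with $Y$, and let $v$ test a projector $V$. The value $1$ means that the test is passed. The edge between $y_m$ and $v$ is a link, so there are two cases.

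If $y_m\to v$, we use the three-box example \cite{AV}. Let $\psi=(1,1,1)/\sqrt3$, $Y=|1\rangle\langle1|$ and $Y'=|2\rangle\langle2|$, and let $V$ project onto $(1,1,-1)$. Then
\begin{equation}
V(1-Y)\psi=V(1-Y')\psi=YY'\psi=0 .
\end{equation}
The outcome $x_v=1$ has probability $1/9$. It forces all the $x_{y_j}$ to equal $1$, which the edge between $y_{m-1}$ and $y_m$ excludes.

If $v\to y_m$, let $\psi=(1,1,3)/\sqrt{11}$, $Y=|1\rangle\langle1|+|2\rangle\langle2|$ and $Y'=|1\rangle\langle1|$. Let $V$ project onto the span of the orthogonal vectors $(1,1,0)$ and $(-1,1,1)$. Then $V\psi=(0,2,1)/\sqrt{11}$, and
\begin{equation}
(1-Y)Y'\psi=(1-V)Y\psi=Y'V\psi=0 .
\end{equation}
The outcome $x_{y_m}=1$ has probability $1/11$. It implies in turn $x_{y_1}=1$, $x_v=1$ and $x_{y_m}=0$, so it extends to no history.

\underline{Step 3.3}: Every failure of (a) or (b) contains one of these obstructions. If (a) fails, take a chordless cycle with at least four vertices. If one of its edges is a coexistence, Step 3.1 applies. If all its edges are links, Step 3.2 applies at the target of any of them.

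Suppose that (b) fails for a link $u\to v$. If some common neighbour $y$ does not coexist with $v$, Step 3.2 applies to the triangle $v,u,y$. Otherwise there are two common neighbours $y,y'$ that coexist with $v$ but not with each other. Step 3.1 then applies to the cycle $v,y,u,y'$.

In each case the probability of contradiction is at least $1/12$. Now run $k$ independent copies in parallel, each record storing a $k$-tuple. A tensor product vanishes when one of its factors does, so a history of the repeated protocol gives a history of each copy. An outcome therefore fails to extend whenever one of its components does. This happens with probability at least $1-(11/12)^k$, which completes the proof of Theorem 1.

\underline{Step 4}: Let $u_1,\dots,u_m$ be the erased records, with erasure times $e_1<\dots<e_m$, and put $e_{m+1}=\infty$. The links of (C$^*$) are the pairs $u_i\to v$ with $e_i<c_v<e_{i+1}$. Prolong the lifetime of each $u_i$ to $[c_{u_i},e_{i+1})$, and leave permanent records unchanged. Two records are adjacent in $H$ exactly when their prolonged lifetimes overlap. So $H$ is an interval graph, and interval graphs are chordal \cite{Golumbic}. This gives (a).

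Let $y$ be a common neighbour of the ends of a link $u_i\to v$. Adjacency to $u_i$ gives $c_y<e_{i+1}$. Adjacency to $v$ shows that the prolonged lifetime of $y$ reaches beyond $e_i$, which excludes $y=u_j$ with $j<i$. Since also $y\neq u_i$, we have $e_y\ge e_{i+1}$. Thus $v$ and all such $y$ are alive after the last creation that precedes $e_{i+1}$. This gives (b), and the pattern is consistent.

A non-coexisting pair left unlinked has the form $u_i,v$ with $c_v>e_{i+1}$. Let $u_j$ be the last record erased before $c_v$, so that $j>i$ and $u_j\to v$ is a link. Successive records $u_l,u_{l+1}$ are always adjacent, because $u_{l+1}$ either coexists with $u_l$ or is created between $e_l$ and $e_{l+1}$. A new link between $u_i$ and $v$, in either direction, closes the cycle $v,u_j,u_{j-1},\dots,u_i$. No other member of this cycle coexists with $v$, so Step 3.2 applies. Theorem 2 follows.

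\underline{Step 5.1}: For Theorem 3 we use the projective plane of order five. It has 31 points and 31 lines, with six points on each line and six lines through each point. Two distinct points lie on exactly one line, and two distinct lines meet in exactly one point. Let $D_{p\ell}=1$ if $p\in\ell$ and $D_{p\ell}=0$ otherwise. Then $DD^{\rm T}=D^{\rm T}D=5I+J$, where $J$ is the matrix of all ones.

A system is prepared in the uniform superposition of the 186 incident pairs $(p,\ell)$. Friend ${\rm F}_1$ measures $p$, friend ${\rm F}_2$ measures $\ell$, and a referee in the same lab reads both memories. Let $|p,\ell\rangle$ denote the resulting orthonormal states of the whole lab, and define
\begin{equation}
\phi_p=\sum_{\ell\ni p}|p,\ell\rangle,\quad\chi_\ell=\sum_{p\in\ell}|p,\ell\rangle,\quad\Omega=\sum_p\phi_p .
\end{equation}
Up to normalization, ${\rm F}_1$, ${\rm F}_2$ and an outside agent W assign the states $\phi_p$, $\chi_\ell$ and $\Omega$ respectively. Put
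\begin{align}
\alpha_p&=5\phi_p-\sum_{\ell\ni p}\chi_\ell+\tfrac16\Omega,\notag\\
\beta_\ell&=5\chi_\ell-\sum_{p\in\ell}\phi_p+\tfrac16\Omega .
\end{align}
We have $\langle\phi_p|\phi_{p'}\rangle=6\delta_{pp'}$, $\langle\chi_\ell|\chi_{\ell'}\rangle=6\delta_{\ell\ell'}$, $\langle\phi_p|\chi_\ell\rangle=D_{p\ell}$ and $\langle\Omega|\phi_p\rangle=\langle\Omega|\chi_\ell\rangle=6$. It follows that
\begin{gather}
\langle\alpha_p|\phi_{p'}\rangle=25\delta_{pp'},\qquad\langle\beta_\ell|\chi_{\ell'}\rangle=25\delta_{\ell\ell'},\notag\\
\langle\alpha_p|\chi_\ell\rangle=\langle\beta_\ell|\phi_p\rangle=1-D_{p\ell}.\label{overlaps}
\end{gather}

Consider $\Gamma=\sum_p|\alpha_p\rangle\langle\alpha_p|+\sum_\ell|\beta_\ell\rangle\langle\beta_\ell|$. From $\langle\alpha_p|\Omega\rangle=\langle\beta_\ell|\Omega\rangle=25$ and $\sum_p\alpha_p=\sum_\ell\beta_\ell=\frac{25}{6}\Omega$ we get $\Gamma\Omega=\frac{625}{3}\Omega$. We claim that $625/3$ is the largest eigenvalue of $\Gamma$.

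The operator $\Gamma$ vanishes on the orthogonal complement of the span of the $\phi_p$ and $\chi_\ell$. A vector in this span that is orthogonal to $\Omega$ can be written as $\eta=\sum_pf_p\phi_p+\sum_\ell g_\ell\chi_\ell$ with $\sum_pf_p=\sum_\ell g_\ell=0$. For such coefficients $\|Dg\|^2=5\|g\|^2$ and $\|D^{\rm T}f\|^2=5\|f\|^2$. Put $\sigma=\|f\|^2+\|g\|^2$ and $\tau={\rm Re}\,f^\dagger Dg$, so that $|\tau|\le\frac{\sqrt5}{2}\sigma\le\frac65\sigma$. Equation (\ref{overlaps}) gives
\begin{align}
\langle\eta|\Gamma|\eta\rangle&=\|25f-Dg\|^2+\|25g-D^{\rm T}f\|^2\notag\\
&=630\sigma-100\tau\le750\sigma,\\
\|\eta\|^2&=6\sigma+2\tau\ge\tfrac{18}{5}\sigma .
\end{align}
The ratio is at most $625/3$, as claimed. Hence the operators
\begin{gather}
M_p=\tfrac{3}{625}|\alpha_p\rangle\langle\alpha_p|,\qquad M_\ell=\tfrac{3}{625}|\beta_\ell\rangle\langle\beta_\ell|,\notag\\
M_0=1-\tfrac{3}{625}\Gamma
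\end{gather}
are positive and sum to the identity, and $M_0\Omega=0$. Agent W performs this measurement on the lab, realized projectively with an ancilla. His outcome $w$ is a point, a line, or $0$.

\underline{Step 5.2}: Fix one moment after the referee's reading and before W's measurement. All the following reasoning takes place at that moment.

By (Q) and Eq.~(\ref{overlaps}), ${\rm F}_1$ is certain that $w$ will be $0$, her own point $p$, or a line not through $p$. Likewise ${\rm F}_2$ is certain that $w$ will be $0$, his own line $\ell$, or a point not on $\ell$. The referee knows $p$ and $\ell$, so she knows both certainties and adopts them. Because $p\in\ell$, the only outcome on both lists is $0$.

Whatever the pair $(p,\ell)$ is, the referee is therefore certain that $w=0$. Agent W knows this and adopts her certainty. But $M_0\Omega=0$, so (Q) makes him certain that $w\neq0$. This violates (S) in every round, with no post-selection.

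If only one friend's predictions are used, $H$ consists of the triangle of records in the lab and one link to $w$, whose ends have no common neighbour. Conditions (a) and (b) hold, so the pattern is consistent. This proves Theorem 3.

We conclude that equal-time trust is neither sufficient nor necessary for consistency. Conditions (a) and (b) mark the exact boundary, and Assumption (C$^*$) reaches it for every ordering of measurements and erasures.

\underline{Further Remarks}: (i) The constant in Eq.~(\ref{robust}) is optimal. Take one link on a qubit, with $\psi=(|0\rangle+|1\rangle)/\sqrt2$ and $\Pi^u_a=|0\rangle\langle0|$, and let $\Pi^v_b$ project onto $\sin\theta|0\rangle+\cos\theta|1\rangle$ for small $\theta>0$. The two Born probabilities sum to $1+\sin\theta\cos\theta$, so every $\pi$ with these marginals has $\pi(a,b)\ge\sin\theta\cos\theta$. The product of the norms in Eq.~(\ref{robust}) is $\frac12\sin\theta(\sin\theta+\cos\theta)$. The ratio tends to $2$ as $\theta\to0$.

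(ii) Assumption (C$^*$) admits reasoning that the earlier rules refuse. In Step 5, order the simultaneous erasures so that ${\rm F}_1$'s comes last. Everyone may then adopt her prediction and combine it with W's Born statistics. The prediction concerns a measurement that destroys her record, so Refs.~\cite{Renes,Poly} exclude it. In Ref.~\cite{VW} it carries a different cut from W's statistics. It is also not certain in the referee's own state, as Ref.~\cite{MA} requires, since $\langle\alpha_{p'}|p,\ell\rangle=\frac16-D_{p'\ell}\neq0$ for $p'\neq p$.

(iii) Several ingredients are borrowed. The joining in Step 2.2 is Vorob'ev's \cite{Vorobev}. For commuting measurements, chordality is known to characterize the absence of contextuality \cite{XC}. The additional condition (b) arises because linked measurements need not commute. The use of network flows to couple Born distributions follows Aaronson \cite{Aaronson}, who used different capacities. Assigning a stochastic history to the records is in the spirit of the Bell--Bohm treatment of this experiment \cite{Sudbery}. Step 5 is an instance of incompatible state assignments in the sense of Ref.~\cite{CFS}.

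(iv) Theorem 1 concerns all protocols with a given pattern. An inconsistent pattern may be harmless for a particular state, and a state-dependent test such as that of Ref.~\cite{MA} is complementary to ours. Links may concern measurements on the predicting agent's own lab. Such predictions are considered in Ref.~\cite{CZ} but not needed in Ref.~\cite{FR}, and Steps 3.2 and 5 rely on them. Finally, (C$^*$) refers to one agreed time order. The distribution $\pi$ is a certificate of consistency and is not claimed to be local or frame independent, so there is no conflict with the Local Friendliness theorem \cite{Bong}.

\end{document}
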